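\documentclass[11pt, oneside]{amsart}
\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Tt}{\mathcal T}
\newcommand{\Ss}{\mathcal S}
\newcommand{\pd}{\partial}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}

\title{Characterizing Stable Property R via one triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meier and Zupan showed that whether a link has Stable Property R can be read off from a trisection that the link induces. We give a short, elementary proof of their theorem. An entire sequence of handleslides is placed in one triangulation of the three-sphere, whose 1--skeleton supplies the required stabilization. The proof quotes no classification or uniqueness theorem for Heegaard splittings.
\end{abstract}

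\maketitle

\section{Outline}\label{sec:outline}

The aim of this note is to explain, by elementary means, a connection between handleslides of links and stabilizations of trisections. A framed $n$--component link $L\subset S^3$ is an \emph{R-link} if surgery on it produces $Y_n=\#^n(S^1\times S^2)$. Such a link describes a homotopy 4--sphere $X_L$ with no 1--handles. The Generalized Property R Conjecture \cite[Problem 1.82]{Kir97} predicts that handleslides carry every R-link to a zero-framed unlink, and its stable version allows split zero-framed unknots to be added first. Gabai settled the case $n=1$ \cite{Gab87}, while Gompf, Scharlemann, and Thompson proposed counterexamples with $n=2$ \cite{GST10}.

A suitable Heegaard surface $\Sigma$ for $L$ determines a trisection $\Tt(L,\Sigma)$ of $X_L$, in the sense of Gay and Kirby \cite{GK16}. Trisections can be stabilized in three ways \cite{MSZ16}, and the main theorem of Meier and Zupan in \cite{MZ18} relates the two conjectures to the types of stabilization needed to make $\Tt(L,\Sigma)$ standard. The terms are defined in Section~\ref{sec:tri}; see \cite{MZ22,Dia26} for applications.

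\begin{theorem}[{\cite[Theorem 1.3]{MZ18}}]\label{thm:main}
For every R-link $L$ and every admissible surface $\Sigma$ for $L$, the following hold.
\begin{enumerate}
\item If $L$ has Property R, then $\Tt(L,\Sigma)$ is $\{2\}$--standard.
\item $L$ has Stable Property R exactly when $\Tt(L,\Sigma)$ is $\{2,3\}$--standard.
\end{enumerate}
\end{theorem}

The original proof changes the surface at each handleslide by the Reidemeister--Singer Theorem and rebuilds a system of disks dual to the link. It then classifies the admissible surfaces of the unlink by an induction that rests on Haken's Lemma and the classification of Heegaard splittings of the solid torus. Waldhausen's Theorem handles the empty link.

We need none of these ingredients. We triangulate $S^3$ once and use a single surface, the boundary of a neighborhood of the 1--skeleton, for all the links in the sequence. Everything then follows from one observation: adding the third side of a triangle to a graph stabilizes its neighborhood.

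Several ideas here are borrowed. Comparing Heegaard splittings through triangulations goes back to Reidemeister and Singer \cite{Rei33,Sin33}; see also \cite{Sie15}. The closest argument is that of Craggs \cite{Cra76}, who used collapses together with a theorem of Chillingworth \cite{Chi67} on subdivisions. Lemma~\ref{lem:sweep} is a version of this step, proved instead with the lower links of piecewise linear Morse theory \cite{Ban67,BB97}. Ozsv\'ath and Szab\'o studied the Heegaard triples of a framed link, and their behavior under handleslides, in \cite[Section 4]{OS06}. Finally, the short argument for the ``if'' direction of (2) is Meier and Zupan's.

In Section~\ref{sec:tri}, we recall the definitions and verify two basic properties of $\Tt(L,\Sigma)$; these also appear in \cite{MZ18}. In Section~\ref{sec:proof}, we prove the theorem.

\section{Trisections and framed links}\label{sec:tri}

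Manifolds are oriented, and we work piecewise linearly (PL), which loses nothing in dimension three. We use the following generalities from \cite[Chapters 2 and 3]{RS72}. Given finitely many subpolyhedra and PL functions, some triangulation makes the former subcomplexes and the latter affine on each simplex. Regular neighborhoods of a polyhedron are unique up to an ambient isotopy fixing it. If $A$ collapses to $B$, then a regular neighborhood of $A$ is also one of $B$.

Let $P\subset S^3$ be a pair of pants whose boundary curves $c_1,c_2,c_3$ are framed by $P$, and let $J$ be a framed link that misses $P$. The links $J\cup c_1\cup c_2$ and $J\cup c_3\cup c_2$ differ by a \emph{handleslide across $P$}. Write $U_r$ for the zero-framed unlink with $r$ components and $\sqcup$ for split union. A link $L$ has \emph{Property R} if handleslides and isotopies carry it to a zero-framed unlink, and it has \emph{Stable Property R} if some $L\sqcup U_r$ has Property R.

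A \emph{triple} $(H_\alpha,H_\beta,H_\gamma)$ consists of three handlebodies with a common boundary surface. Two triples are regarded as equal if some homeomorphism between their surfaces extends over the corresponding handlebodies. The spine of a trisection is a triple whose pairwise unions have the form $Y_k$. Conversely, each such triple is the spine of a unique trisection \cite{GK16}, because every diffeomorphism of $Y_k$ extends over $\natural^k(S^1\times B^3)$ \cite{LP72}. We therefore identify a trisection with its spine.

Let $\mu$ and $\lambda$ be curves on a torus that cross once. Listing the meridians of three solid tori, we obtain the genus one trisections of $S^4$:
\[
\Ss_1=(\mu,\mu,\lambda),\qquad \Ss_2=(\lambda,\mu,\mu),\qquad \Ss_3=(\lambda,\mu,\lambda).
\]
We write $s\Ss_i$ for the connected sum of $s\ge0$ copies of $\Ss_i$. A trisection of a homotopy 4--sphere is \emph{standard} if it is a connected sum of copies of the $\Ss_i$. A trisection $\Tt$ is \emph{$\{2\}$--standard} if some $\Tt\cs s\Ss_2$ is standard, and \emph{$\{2,3\}$--standard} if some $\Tt\cs s\Ss_2\cs t\Ss_3$ is standard.

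A \emph{cut system} for a handlebody is the boundary of a family of disjoint disks that cut it into a ball. The following classical fact will be needed only in the last paragraph of the proof.

\begin{theorem}[see \cite{Joh95}]\label{thm:cut}
Any two cut systems for the same handlebody are related by isotopies and handleslides within its boundary.
\end{theorem}

\subsection{Admissible surfaces}

A graph is a \emph{core} of a handlebody if the handlebody is a regular neighborhood of it. Let $L\subset S^3$ be a framed link, possibly empty. A Heegaard splitting $S^3=H'\cup_\Sigma H$ is \emph{admissible} for $L$ if $L$ lies in a core $\Gamma$ of $H$. We then call $\Sigma$ and $\Gamma$ admissible as well. Let $H_L$ be the result of surgery on $L$ in $H$, and set
\[
\Tt(L,\Sigma)=\Tt(L,\Gamma)=(H',H,H_L).
\]
By the uniqueness of regular neighborhoods, this depends only on $L$ and $\Gamma$.

\begin{lemma}\label{lem:cut}
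If $L$ has $n$ components and $\Sigma$ has genus $g$, then $H_L$ is a handlebody, and it has a cut system that, as a link in $S^3$ framed by $\Sigma$, is isotopic to $L\sqcup U_{g-n}$.
\end{lemma}

\begin{proof}
Sliding the edges of $\Gamma$ outside $L$, we can express $H$ as a boundary connected sum of solid tori $V_1,\dots,V_g$, the first $n$ of which have the components of $L$ as their cores. Surgery replaces each of these $n$ by another solid torus. So $H_L$ is a handlebody, with a cut system formed by the framing curves on $\pd V_1,\dots,\pd V_n$ and the meridians of $V_{n+1},\dots,V_g$. The framing curves form a copy of $L$, and the meridians bound disjoint disks that miss $V_1,\dots,V_n$.
\end{proof}

This cut system also shows that $H\cup H_L=Y_{g-n}$. Since $H'\cup H_L$ is the result of surgery on $L$, the triple $\Tt(L,\Sigma)$ is a trisection whenever $L$ is an R-link.

To \emph{stabilize} $\Sigma$ is to add to $H$ a 1--handle along an arc in $H'$ that is parallel into $\Sigma$.

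\begin{lemma}\label{lem:stab}
A stabilization $\Sigma_+$ of $\Sigma$ is admissible for $L$ and for $L\sqcup U_1$, and
\[
\Tt(L,\Sigma_+)=\Tt(L,\Sigma)\cs\Ss_2,\qquad
\Tt(L\sqcup U_1,\Sigma_+)=\Tt(L,\Sigma)\cs\Ss_3.
\]
\end{lemma}

\begin{proof}
The new handlebody is $H\natural V$, where $V$ is an unknotted solid torus in a ball $B$ that misses $L$ and meets $\Sigma$ in a disk. Take $U_1$ to be the core of $V$, and let $\mu$ and $\lambda$ be the meridian and zero-framed longitude of $V$. The circle $\Sigma\cap\pd B$ bounds a disk in all three handlebodies and splits off a genus one summand. This summand is $(\lambda,\mu,\mu)$ if we leave $U_1$ alone and $(\lambda,\mu,\lambda)$ if we perform surgery on it.
\end{proof}

Starting with the empty link and the genus zero splitting, we find that for all $a,b\ge0$ the unlink $U_b$ has an admissible surface $\Sigma_{a,b}$ with
\begin{equation}\label{eq:std}
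\Tt(U_b,\Sigma_{a,b})=a\Ss_2\cs b\Ss_3.
\end{equation}

\section{R-links and triangulations}\label{sec:proof}

Let $K$ be a triangulation of $S^3$ with 1--skeleton $K^1$, and let $\Gamma\subset K^1$ be an admissible graph for $L$. We will enlarge $\Gamma$ by an edge $e$ of $K$ in two ways, both of which preserve admissibility.
\begin{itemize}
\item[(A)] \emph{Only one endpoint of $e$ lies in $\Gamma$.} Then $\Gamma\cup e$ collapses to $\Gamma$, so $\Tt(L,\Gamma\cup e)=\Tt(L,\Gamma)$.
\item[(B)] \emph{The edge $e$ is the third side of a triangle of $K$ whose other sides lie in $\Gamma$.} Then the neighborhood of $\Gamma$ gains a 1--handle along $e$, and the triangle shows that this is a stabilization. So $\Tt(L,\Gamma\cup e)=\Tt(L,\Gamma)\cs\Ss_2$.
\end{itemize}

To build $K^1$ by these moves, we order its vertices with a sweep-out (compare \cite[Section 2.4]{Sch02}). Given an admissible splitting $H'\cup_\Sigma H$ with cores $\Gamma'$ and $\Gamma\supset L$, a \emph{sweep-out} is a PL function $f\colon S^3\to[0,1]$ with $f^{-1}(0)=\Gamma$ and $f^{-1}(1)=\Gamma'$ that restricts to the projection on $S^3\setminus(\Gamma\cup\Gamma')\cong\Sigma\times(0,1)$. Sweep-outs exist. Indeed, each handlebody is PL homeomorphic to the regular neighborhood $\varphi^{-1}[0,\frac12]$ of its core, where $\varphi$ is a simplicial map to $[0,1]$ whose zero set is that core. We use $\varphi$ on $H$ and the corresponding $1-\varphi$ on $H'$.

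All we need from $f$ is the following local property.
\begin{itemize}
\item[$(*)$] Each point $x\notin\Gamma$ has arbitrarily small neighborhoods $W$ for which the set $W^-=\{y\in W: f(y)<f(x)\}$ is nonempty and connected.
\end{itemize}
We may take $W^-$ to be half of a ball if $f(x)<1$, and a ball minus a graph if $f(x)=1$.

\begin{lemma}\label{lem:sweep}
If a sweep-out $f$ for $(L,\Sigma)$ is affine on each simplex of $K$, then $K^1$ is admissible for $L$, and $\Tt(L,K^1)=\Tt(L,\Sigma)\cs s\Ss_2$ for some $s\ge0$.
\end{lemma}

\begin{proof}
The graph $\Gamma=f^{-1}(0)$ is a subcomplex of $K$, and it contains every edge joining two of its vertices. Order the vertices of $K$ so that $f$ is nondecreasing. For a vertex $v\notin\Gamma$, let $\Lambda$ be the subcomplex of the link of $v$ spanned by the earlier vertices.

It suffices to show that $\Lambda$ is nonempty and connected. For suppose that all edges between earlier vertices are already present. We add one edge from $v$ to $\Lambda$ by move (A). We then add the others along a spanning tree of $\Lambda$: if $vw$ is present and $ww'$ is an edge of $\Lambda$, move (B) adds $vw'$. Treating each $v$ in turn builds $K^1$ from $\Gamma$.

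Call a vertex $w$ of the link \emph{low} if $f(w)<f(v)$. Apply $(*)$ at $v$, with $W$ inside the star of $v$. Every point of $W^-$ has a positive barycentric coordinate at some low vertex. Keeping only the coordinates at low vertices and rescaling defines a continuous map $W^-\to\Lambda$. Its image contains every low vertex $w$, since $W^-$ meets the edge $vw$. Hence low vertices exist, and they all lie in one component of $\Lambda$.

Any other vertex $u$ of $\Lambda$ has $f(u)=f(v)$. By $(*)$ at the midpoint of $uv$, some tetrahedron containing $uv$ has a low vertex $w$. The edge $uw$ lies in $\Lambda$, so $\Lambda$ is connected.
\end{proof}

Next, we show that a handleslide carried by $K$ has no effect on the triple given by $K^1$.

\begin{lemma}\label{lem:pants}
Suppose $L$ and $L'$ differ by a handleslide across $P$, where $L$, $L'$, and $P$ are subcomplexes of $K$. Then $K^1$ is admissible for both links, and $\Tt(L,K^1)=\Tt(L',K^1)$.
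\end{lemma}

\begin{proof}
Write $L=J\cup c_1\cup c_2$ and $L'=J\cup c_3\cup c_2$. Let $p$ be the number of triangles in $P$, and let $H$ be a regular neighborhood of $K^1\cup P$. Collapse the triangles of $P$ one at a time, the first from an edge of $c_3$ and each later one from an edge shared with a triangle already removed. This collapses $K^1\cup P$ onto a core $\Gamma$ of $H$ that contains $L$. The complement of $H$ is connected, and it is a neighborhood of the graph dual to the tetrahedra and the triangles outside $P$. It is therefore a handlebody, so $\Gamma$ is admissible.

Restoring the $p$ collapsed edges in reverse order builds $K^1$ from $\Gamma$ by moves of type (B). The same argument applies with $c_1$ and $c_3$ exchanged, so
\[
\Tt(L,K^1)=\Tt(L,\pd H)\cs p\Ss_2
\quad\text{and}\quad
\Tt(L',K^1)=\Tt(L',\pd H)\cs p\Ss_2.
\]
Finally, $P$ lies in the interior of $H$. After surgery on $J\cup c_2$, the surgery disk at $c_2$ caps $P$ off to an annulus, which makes $c_1$ and $c_3$ isotopic as framed knots. Thus $H_L\cong H_{L'}$ by a homeomorphism fixing $\pd H$, and $\Tt(L,\pd H)=\Tt(L',\pd H)$.
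\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $L$ has Property R. Then there are links $L=L_0,L_1,\dots,L_m$ such that $L_m$ is a zero-framed $n$--component unlink and $L_{i-1}$ and $L_i$ differ by a handleslide across a pair of pants $P_i$. (Isotopies between slides are absorbed by moving all the later links and pants. The $P_i$ may intersect one another in any way.) By \eqref{eq:std}, $L_m$ has an admissible surface whose triple is $n\Ss_3$. Choose a sweep-out for this surface and one for $(L,\Sigma)$. Let $K$ be a triangulation in which both are affine on each simplex and all the $L_i$ and $P_i$ are subcomplexes. Lemma~\ref{lem:sweep} at the two ends and Lemma~\ref{lem:pants} in between give
\begin{equation}\label{eq:chain}
\Tt(L,\Sigma)\cs s\Ss_2=\Tt(L_0,K^1)=\dots=\Tt(L_m,K^1)=n\Ss_3\cs s'\Ss_2
\end{equation}
for some $s,s'\ge0$. This proves (1).

Suppose $L\sqcup U_r$ has Property R. By Lemma~\ref{lem:stab}, this link has an admissible surface whose triple is $\Tt(L,\Sigma)\cs r\Ss_3$, and by (1) that triple is $\{2\}$--standard. Hence $\Tt(L,\Sigma)$ is $\{2,3\}$--standard.

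Conversely, suppose $\Tt(L,\Sigma)\cs s\Ss_2\cs t\Ss_3$ is standard. Its first two handlebodies form $S^3$, so it has no summand $\Ss_1$. By Lemma~\ref{lem:stab} and \eqref{eq:std}, it equals both $\Tt(L\sqcup U_t,\Sigma')$, for a stabilization $\Sigma'$ of $\Sigma$, and some $\Tt(U_b,\Sigma_{a,b})$. Lemma~\ref{lem:cut} then provides two cut systems for its third handlebody. As links in $S^3=H_\alpha\cup H_\beta$ framed by the surface, one is $L\sqcup U_r$ for some $r$, and the other is a zero-framed unlink. By Theorem~\ref{thm:cut}, they are related by isotopies and handleslides in the surface, and these are isotopies and handleslides of framed links. Thus $L$ has Stable Property R.
\end{proof}

We close by noting that Lemma~\ref{lem:sweep} is there only to keep the proof elementary. The Reidemeister--Singer Theorem for link exteriors says that any two admissible surfaces for $L$ become isotopic, relative to $L$, after stabilization. It yields the two outer equalities of \eqref{eq:chain} up to further summands $\Ss_2$, which is enough. A reader content to quote it, as Meier and Zupan do, can skip the sweep-outs and needs only Lemma~\ref{lem:pants} from this section.

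\end{document}
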